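\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\title[Self inducing structures for outer billiards]
{Self inducing structures for outer billiards on infinitely many regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We exhibit a self inducing structure for the outer billiard on the regular
$N$-gon whenever $N=4k+1$ or $N=8k+2$.
It gives two infinite sequences of periodic tiles with explicit periods, which
proves the $4k+1$ and $8k+2$ conjectures of Hughes.
It also gives an aperiodic point in the cyclotomic field and the Hausdorff
dimension of its orbit closure.
\end{abstract}

\maketitle

\section{Introduction}

Outer billiards on regular polygons are among the basic examples of piecewise
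rotations of the plane; see \cite{S2} for a survey.
A point outside a convex polygon lies on two supporting lines, and the outer
billiard map reflects it in the vertex on one of them, chosen by a fixed
orientation.
A point is \emph{regular} if all its forward and backward iterates are defined.
The regular points which use the same two-sided sequence of vertices as a given
periodic point form a convex polygon, called a \emph{tile}.
For regular polygons all orbits are bounded \cite{VS,Ko,GS}, but the
arrangement of the tiles is understood in very few cases.
After extensive experiments, Hughes predicted an exact scaling law for two
infinite families of polygons.

\begin{conjecture}\cite{H1,H2}\label{cj}
Let $n=4k+1$ with $k\ge1$, $N\in\{n,2n\}$ and $\kappa=1/\cos(\pi/n)-1$.
The outer billiard on the regular $N$-gon has an infinite sequence of tiles
which are regular $n$-gons, and one of tiles which are regular $2n$-gons.
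Both shrink by the factor $\kappa$ at each step.
They converge to a vertex if $N=2n$, and to an outermost intersection point of
two side lines if $N=n$.
In both sequences, the ratio of consecutive periods tends to $n+1$.
\end{conjecture}

These are the central assertions of the \emph{$4k+1$ conjecture}, stated in
\cite{H1} for prime $N$, and of the \emph{$8k+2$ conjecture} \cite{H2}.
The first tile of each sequence, the constant $\kappa$ and conjectural
difference equations for the periods are all due to Hughes.

What is known about the regular $N$-gon depends on the degree of
$\cos(2\pi/N)$:
\begin{enumerate}
\item degree one, $N=3,4,6$;
\item degree two, $N=5,8,10,12$;
\item degree three, $N=7,9,14,18$;
\item higher degree.
\end{enumerate}
In class (1), every regular point is periodic.
Class (2) is described completely by renormalization.
This was done by Tabachnikov \cite{T} for the pentagon, and by Bedaride and
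Cassaigne \cite{BC}, Schwartz \cite{S1} and Rukhovich \cite{R} for the other
values.
These works cover the case $k=1$ of Conjecture~\ref{cj}.
In class (3), Goetz and Poggiaspalla \cite{GP} found self-similarity for a
related rotation by $\pi/7$, and a computer aided proof of self-similarities for
$N=7,9$ is announced in \cite{BKRT} as work in progress.
Belyi, Kanel-Belov, Rukhovich and Timorin \cite{BKRT} proved that aperiodic
points exist for all $N\ne3,4,6$.
They argue by contradiction, using scissors congruence invariants, and do not
locate such a point.
To our knowledge, no self inducing structure has been established for any $N$
in class (4).

We prove the following, without the use of a computer.

\begin{theorem}\label{thmain}
Conjecture~\ref{cj} holds for all $k\ge1$.
Moreover, let $k\ge2$, $\zeta=e^{\pi i/n}$, and let the vertices of the polygon
be the $N$-th roots of unity.
Then $\mathbb Q(\zeta)$ contains a regular aperiodic point whose orbit closure
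has Hausdorff dimension $\log(n+1)/\log(1/\kappa)$.
For $N=2n$, one such point is $(\zeta-\kappa\zeta^{-4})/(1-\kappa)$.
\end{theorem}

Our method is the one which Akiyama, Brunotte, Peth\H{o} and Steiner
\cite{ABPS} developed for discretized rotations with quadratic parameters; see
also \cite{AKT,P}.
They follow a copy of a domain, scaled by an algebraic unit, until it returns,
and code the return path by a substitution.
Periods are then lengths of words.
Aperiodic points are those on which a renormalization map $S$ can be iterated
forever, and algebraic ones are controlled because $S$ contracts the Galois
conjugates.
In \cite{ABPS}, the return paths are read off from a separate drawing for each
parameter.
The new ingredient here is that the scaled domain travels around an exact small
copy of the table.
Its return path is therefore decided by a congruence modulo $2n$, and all $n$
can be treated at once.
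That a step of four around this small copy governs the geometry near a vertex
was observed by Hughes \cite{H2}.

For $k\ge2$ our structure describes only a part of the orbits, and we make no
claim about the others.
The existence of self inducing structures for the remaining residue classes of
$N$ is left open.

Section~\ref{secteven} treats $N=8k+2$, up to a lemma which is derived in
Section~\ref{sectgeneral} from a statement valid for all even $N\ge10$.
Section~\ref{sectodd} treats $N=4k+1$.
In Section~\ref{sectother} we show that the corresponding part of the dynamics
is periodic for the other even $N$, which explains the congruence condition.
Aperiodic points are constructed in Section~\ref{sectaper}, and their arithmetic
is studied in Section~\ref{sectnine} for $n=9$, where $1/\kappa$ is a cubic Pisot
unit.
The last section contains an observation on weak mixing.

\section{The case $N=8k+2$}\label{secteven}

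We begin with notation which applies to every even $N=2n\ge10$.
Set
$$
h=\frac\pi{2n},\qquad \zeta=e^{2ih},\qquad u_j=e^{(2j+1)ih},\qquad
p_j(z)=\langle z+1,u_j\rangle-\cos h,
$$
where $\langle z,w\rangle=\operatorname{Re}(z\bar w)$ and indices are read
modulo $2n$.
Let $P$ be the polygon with vertices $\zeta^j-1$.
Its side $j$ joins $\zeta^j-1$ to $\zeta^{j+1}-1$ and lies on the line $p_j=0$.
We say that $z$ \emph{sees} this side if $p_j(z)>0$.
The outer billiard map is
$$
T(z)=2(\zeta^j-1)-z\qquad\mbox{if }p_{j-1}(z)>0>p_j(z).
$$
(The opposite orientation gives $T^{-1}$, with the same tiles and periods.)
It commutes with the rotation $R(z)=\zeta(z+1)-1$, which satisfies
$p_{j+1}\circ R=p_j$.

For $z$ outside $P$, the unit vectors $u$ with $\langle z+1,u\rangle\ge\cos h$
form an arc shorter than $\pi$, and the inequality is strict in the interior of
this arc.
Hence, for $1\le\ell\le 2n$, the set
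\begin{equation}\label{eqK}
K_\ell=\{z:\ p_0(z)>0,\ p_{\ell-1}(z)>0,\ p_{-1}(z)<0,\ p_\ell(z)<0\}
\end{equation}
consists of the points where $p_0,\ldots,p_{\ell-1}$ are positive and all other
$p_j$ are negative, and it is empty for $\ell>n$.
The sets $K_\ell$ lie in the cone
$$
V=\{p_0>0>p_{-1}\}=\{z\ne0:\ |\arg z-\pi/2|<h\}
$$
and contain all its regular points.
Every regular point has exactly one image in $V$ under the group generated
by $R$.

We define the reduced map $F$ by $F=R^{-\ell}T$ on $K_\ell$.
Thus $F$ agrees on $K_\ell$ with the isometry
$$
F_\ell(z)=-R^{-\ell}(z)=1-\zeta^{-\ell}(z+1).
$$
As $p_0$ and $p_{-1}$ are linear, we have
\begin{equation}\label{eqpF}
p_0\circ F_\ell=-p_\ell,\qquad p_{-1}\circ F_\ell=-p_{\ell-1}.
\end{equation}
Let $J(z)=-\bar z$ be the reflection in the axis of $V$.
Then $JF_\ell$ is the symmetry of $P$ which exchanges the sides $j$ and
$\ell-1-j$.
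Hence $F(K_\ell)=J(K_\ell)\subset V$, and $F$ is injective.

The \emph{itinerary} of $z$ is the sequence $(\ell_t)$ with
$F^t(z)\in K_{\ell_t}$.
For regular $z\in V$, it carries the same information as the sequence of
vertices used by $T$.
For a finite or right-infinite word $w$, let $[w]$ be the set of points whose
forward itinerary begins with $w$.
If $w$ has length $|w|$ and sum of letters $\|w\|$, then
\begin{equation}\label{eqTF}
T^{|w|}(z)=R^{\|w\|}F^{|w|}(z)\qquad\mbox{for }z\in[w].
\end{equation}

For $\ell<n$, the map $F_\ell$ is the rotation with multiplier $\zeta^{n-\ell}$
about $c_\ell=i\tan\ell h$.
From $c_\ell+1=e^{i\ell h}/\cos\ell h$ we get
\begin{equation}\label{eqcentre}
p_0(c_\ell)=p_{\ell-1}(c_\ell)=r_\ell,\qquad
p_{-1}(c_\ell)=p_\ell(c_\ell)=-r_\ell,\qquad r_\ell=\sin h\tan\ell h.
\end{equation}
So $K_\ell$ is circumscribed about the circle with centre $c_\ell$ and radius
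$r_\ell$, and its outer normals are $u_{-1}$, $u_\ell$, $u_n$, $u_{n+\ell-1}$.
The tile of $c_\ell$ is
$E_\ell=[\ell^\infty]=\bigcap_{t}F_\ell^{-t}(K_\ell)$.

Let $n$ be odd.
The multiples of $n-2$ run through all residues modulo $2n$, and those of $n-1$
through the even ones.
Therefore $E_2$ is a regular $2n$-gon, and $E_1$ is a regular $n$-gon whose
normals are the $u_j$ with odd $j$.
Since $J(u_j)=u_{n-1-j}$, both are invariant under $J$.

Our scaling domain and scaling map are
$$
\mathcal D=K_1\cup K_2,\qquad U(z)=\kappa J(z)=-\kappa\bar z,\qquad
\kappa=\frac1{\cos2h}-1=\tan h\tan2h.
$$
For the rest of this section let $n=4k+1$, and consider the substitution
$$
\sigma:\quad 1\mapsto 1\,2^{6k}\,1\qquad 2\mapsto 1\,2^{4k-1}\,1,
$$
where exponents denote repetition.
It codes the return paths of $U(K_1)$ and $U(K_2)$ in the following sense.

\begin{lemma}\label{lemsub}
Let $m\ge0$, $\ell\in\{1,2\}$, and let $w$ be a nonempty finite or
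right-infinite word over $\{1,2\}$.
Then
\begin{itemize}
\item[(i)] $[\sigma^m(w)]=U^m([w])$,
\item[(ii)] $F^{|\sigma^m(\ell)|}U^m(z)=U^mF(z)$ for all $z\in K_\ell$,
\item[(iii)] $F^tU^m(K_\ell)\cap U^m(\mathcal D)=\emptyset$ for
$0<t<|\sigma^m(\ell)|$.
\end{itemize}
\end{lemma}

The proof is given in Section~\ref{sectgeneral}.
The lemma implies Conjecture~\ref{cj} for $N=8k+2$, in an explicit form.

\begin{theorem}\label{theven}
Let $N=2n=8k+2$.
For every $m\ge0$, the regular $n$-gon $\kappa^mE_1$ and the regular $2n$-gon
$\kappa^mE_2$ are tiles of $T$.
The minimal periods under $T$ are
$$
\begin{array}{cl}
2n & \mbox{on }E_1,\\[2mm]
\displaystyle n\,\frac{3(n+1)^{m+1}-(n-1)(-1)^m}{2(n+2)} &
\mbox{on }\kappa^mE_1,\ m\ge1,\\[4mm]
\displaystyle n\,\frac{(n+1)^{m+1}+(-1)^m}{n+2} &
\mbox{at the centre of }\kappa^mE_2,\ m\ge0,\\[4mm]
\displaystyle 2n\,\frac{(n+1)^{m+1}+(-1)^m}{n+2} &
\mbox{at the other points of }\kappa^mE_2,\ m\ge0.
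\end{array}
$$
\end{theorem}

\begin{proof}
Fix $\ell\in\{1,2\}$.
By Lemma~\ref{lemsub}, we have
$\kappa^mE_\ell=U^m(E_\ell)=[\sigma^m(\ell)^\infty]$, and all points of this set
are periodic.
Hence it is a tile.
By (ii) and (iii), its centre has minimal period $L_m=|\sigma^m(\ell)|$
under~$F$.

The incidence matrix
$\left(\begin{smallmatrix}2&2\\6k&4k-1\end{smallmatrix}\right)$ of $\sigma$ has
the eigenvalues $n+1$ and $-1$, thus
\begin{equation}\label{eqrec}
L_{m+1}=nL_m+(n+1)L_{m-1}\qquad(m\ge1).
\end{equation}
We have $L_0=1$, and $L_1=(3n+1)/2$ for $\ell=1$, $L_1=n$ for $\ell=2$.
This gives
\begin{equation}\label{eqL}
|\sigma^m(1)|=\frac{3(n+1)^{m+1}-(n-1)(-1)^m}{2(n+2)},\qquad
|\sigma^m(2)|=\frac{(n+1)^{m+1}+(-1)^m}{n+2}.
\end{equation}
By (\ref{eqTF}), the centre has minimal period
$2nL_m/\gcd(2n,\|\sigma^m(\ell)\|)$ under $T$.
For $m=0$, the greatest common divisor is $\ell$.
For $m\ge1$, the letter $1$ occurs $2L_{m-1}$ times in $\sigma^m(\ell)$, so
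$\|\sigma^m(\ell)\|=2(L_m-L_{m-1})$.
By (\ref{eqrec}), this is congruent modulo $n$ to $\pm2(L_1-L_0)$, that is, to
$\pm1$ or $\pm2$.
Therefore
\begin{equation}\label{eqgcd}
\gcd(n,\|\sigma^m(\ell)\|)=1\qquad\mbox{for all }m\ge0,
\end{equation}
and the centre has period $nL_m$ for $m\ge1$.

Let $q$ be the period of the centre.
If a power of $T$ fixes a point of the tile, then it maps the tile isometrically
onto itself and fixes the centre.
So all periods on the tile are multiples of $q$.
On the tile, $T^q$ is a product of $q$ half-turns.
It is therefore the identity for even $q$, and the half-turn about the centre
for odd $q$.
Finally, (\ref{eqrec}) shows that $|\sigma^m(1)|$ is even for $m\ge1$ and that
$|\sigma^m(2)|$ is always odd.
\end{proof}

\section{General description of the method}\label{sectgeneral}

In this section, $n\ge5$ is arbitrary.
We determine all ways in which an orbit can pass from $K_1$ through $K_2$ back
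to $K_1$.
Put $e_t=t(n-2)$.
We call $\ell\in\{1,\ldots,n\}$ \emph{admissible with time $t\ge1$} if
$$
e_t\equiv\ell\quad\mbox{and}\quad e_s\not\equiv0,1,\ldots,\ell\pmod{2n}
\quad\mbox{for }1\le s<t.
$$
The time $t$ is determined by $\ell$, and $\ell$ is determined by $t$.

\begin{proposition}\label{propreturn}
If $\ell$ is admissible with time $t$, then
$$
[1\,2^{t-1}\,1]=U(K_\ell),\qquad\mbox{and}\qquad
F^{t+1}U(z)=UF(z)\quad\mbox{for all }z\in K_\ell.
$$
If no $\ell$ is admissible with time $t$, then $[1\,2^{t-1}\,1]$ is empty.
\end{proposition}

\begin{proof}
For $s\ge1$, let $W_s=F_2^{s-1}F_1U$.
We have $c_2+1=(1+\kappa)\zeta$ and $1-c_2=(1+\kappa)\zeta^{-1}$, hence
$W_1(z)=1-\zeta^{-1}(1-\kappa\bar z)=c_2+\kappa\zeta^{-1}(\bar z+1)$.
Since $F_2$ has multiplier $\zeta^{n-2}$ and $\zeta^n=-1$, it follows that
\begin{equation}\label{eqW}
W_s(z)=c_2-\kappa\zeta^{e_s+1}(\bar z+1).
\end{equation}
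(So all $W_s$ map $P$ onto the same small polygon with centre $c_2$.)
Using $\bar u_j=u_{-1-j}$, we obtain
$$
p_j(W_s(z))=p_j(c_2)-\kappa\langle z+1,u_{e_s-j}\rangle.
$$
By (\ref{eqcentre}), $p_j(c_2)$ equals $\kappa\cos h$ for $j=0,1$ and
$-\kappa\cos h$ for $j=-1,2$.
Thus $p_j(W_s(z))$ equals $-\kappa p_{e_s-j}(z)$ for $j=0,1$, and
$\kappa p_{e_s-j+n}(z)$ for $j=-1,2$.
With the abbreviations $a_s=p_{e_s}(z)$ and $b_s=p_{e_s-1}(z)$, this reads
\begin{equation}\label{eqsigns}
(p_{-1},p_0,p_1,p_2)(W_s(z))=\kappa\,(b_{s-1},-a_s,-b_s,a_{s+1}).
\end{equation}
Furthermore, $U(V)=V$, and (\ref{eqpF}) gives
$p_1(U(z))=-p_0(W_1(z))=\kappa a_1$.
For every $z\in\mathbb C$, we have therefore
\begin{align}
U(z)\in K_1\ &\Longleftrightarrow\ a_0>0\mbox{ and }b_0,a_1<0,\label{eqin}\\
W_s(z)\in K_2\ &\Longleftrightarrow\ b_{s-1},a_s,b_s,a_{s+1}<0,\label{eqmid}\\
W_s(z)\in K_1\ &\Longleftrightarrow\ b_s>0\mbox{ and }b_{s-1},a_s<0.\nonumber
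\end{align}
Hence $U(z)\in[1\,2^{t-1}\,1]$ holds if and only if
$$
a_0>0,\quad b_t>0,\quad b_0<0,\quad a_t<0,\qquad\mbox{and}\qquad
a_s,b_s<0\quad\mbox{for }1\le s<t.
$$
Let $\ell\equiv e_t$ with $1\le\ell\le2n$.
By (\ref{eqK}), the first four inequalities say that $z\in K_\ell$, which
requires $\ell\le n$.
For $z\in K_\ell$, the remaining ones say that neither $e_s$ nor $e_s-1$ is
congruent to one of $0,\ldots,\ell-1$, for $1\le s<t$.
This condition does not depend on $z$, and it is the definition of
admissibility.

Finally, if $e_t\equiv\ell$, then (\ref{eqW}) yields
$$
F_1W_t(z)=1-\zeta^{-1}(c_2+1)+\kappa\zeta^\ell(\bar z+1)
=-\kappa\big(1-\zeta^\ell(\bar z+1)\big)=UF_\ell(z).\qedhere
$$
\end{proof}

We also need the size of the domains.
The cone $V$ is bounded by the rays through $ie^{ih}$ and $ie^{-ih}$.
For real $x$, we have
\begin{align*}
p_j(xie^{ih})&=x\sin2jh-2\sin jh\,\sin(j+1)h,\\
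p_j(xie^{-ih})&=x\sin(2j+2)h-2\sin jh\,\sin(j+1)h.
\end{align*}
For $1\le j\le n-2$, the set $\Delta_j=V\cap\{p_j<0\}$ is therefore a triangle
whose sides on these two rays have the lengths
\begin{equation}\label{eqsides}
\frac{\sin(j+1)h}{\cos jh}\qquad\mbox{and}\qquad\frac{\sin jh}{\cos(j+1)h}.
\end{equation}
It contains $K_1,\ldots,K_j$ and meets no other $K_\ell$.
Comparing these lengths, we see that
\begin{equation}\label{eqDelta}
\Delta_j\cup J(\Delta_j)\subset\Delta_{j+1}\qquad(1\le j\le n-3).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemsub}]
Let $n=4k+1$.
As $6k+1$ is odd, we have $e_{6k+1}\equiv n-2(6k+1)\equiv1\pmod{2n}$.
So $6k+1$ is the inverse of $n-2$ modulo $8k+2$.
Consequently, the sequence $(e_s)_{s\ge1}$ takes the residues $2$, $1$, $0$ for
the first time at
$$
s=4k,\qquad s=6k+1,\qquad s=8k+2
$$
respectively.
Hence $1$ is admissible with time $6k+1$, and $2$ is admissible with time $4k$.
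Proposition~\ref{propreturn} gives $[\sigma(\ell)]=U(K_\ell)$ and
$F^{|\sigma(\ell)|}U=UF$ on $K_\ell$, for $\ell=1,2$.
By induction on $|w|$, we get $[\sigma(w)]=U([w])$ and
$F^{|\sigma(w)|}U=UF^{|w|}$ on $[w]$ for all finite $w$.
Infinite words are handled by intersecting over their prefixes.
Induction on $m$ now proves (i) and (ii).
Note that $U(\mathcal D)\subset K_1$.

Next we prove (iii) for $m=1$.
Let $z\in K_\ell$.
For $0<t<|\sigma(\ell)|-1$, the point $F^tU(z)$ lies in $K_2$, hence not in
$U(\mathcal D)$.
It remains to consider $y=F^{|\sigma(\ell)|-1}U(z)$, which satisfies
$F_1(y)=UF(z)$.
Since $h\le\pi/10$, we have $\kappa\le\sqrt5-2<1/4$, and for $j=2$ both lengths
(\ref{eqsides}) are less than $4\sin h$.
So all points of $U(\mathcal D)$ and of $UF(\mathcal D)=UJ(\mathcal D)$ have
modulus less than $\sin h$.
As $F_1(\zeta-1)=0$, we obtain $|y-(\zeta-1)|<\sin h$.
Now $|\zeta-1|=2\sin h$ implies $|y|>\sin h$, thus $y\notin U(\mathcal D)$.

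Let $m\ge2$, and assume (iii) for $m-1$.
Among the points $F^tU^m(z)$, $0\le t<|\sigma^m(\ell)|$, the visits to
$U^{m-1}(\mathcal D)$ are then exactly the points $U^{m-1}F^sU(z)$,
$0\le s<|\sigma(\ell)|$.
By the case $m=1$, only the first of them lies in
$U^m(\mathcal D)\subset U^{m-1}(\mathcal D)$.
\end{proof}

\noindent{\em Remark.}
For $n=4k+1$, the value $3$ is admissible too, with time $2k-1$.
Hence $U^m(E_3)$ is a tile for every $m\ge0$, and the same holds for any tile
whose itinerary uses only the letters $1,2,3$.

\section{The case $N=4k+1$}\label{sectodd}

A correspondence between the outer billiards on the $n$-gon and on the $2n$-gon,
$n$ odd, is known; see \cite{BC,H1,R}.
We derive the explicit form which is needed for the periods.

Let $n=4k+1$, and keep the notation of Section~\ref{secteven}.
The outer normals $u_{-1},u_{n-2},u_n,u_{-3}$ of $K_{n-2}$ have odd indices, and
$F_{n-2}$ has multiplier $\zeta^2$.
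Hence $\tilde P=E_{n-2}$ is a regular $n$-gon, which we take as our table.
Its sides lie on the lines $\tilde p_j=0$, $j$ odd, where
$\tilde p_j(z)=\langle z-c_{n-2},u_j\rangle-r_{n-2}$.
By (\ref{eqcentre}),
$$
\tilde p_{-1}=p_{-1},\qquad \tilde p_{-3}=-p_{n-3},\qquad
\tilde p_{n-2}=p_{n-2},\qquad \tilde p_n=-p_0.
$$
The origin lies on the side lines $n$ and $2n-1$, which are $(n-1)/2$ sides
apart.
It is thus an outermost intersection point of two side lines of $\tilde P$.

Let $\tilde T$ be the outer billiard map of $\tilde P$.
It commutes with $\rho=F_{n-2}^{(n+1)/2}$, which has order $n$ and satisfies
$\rho^2=F_{n-2}$ and $\tilde p_{j+n+1}\circ\rho=\tilde p_j$.
On the cone
$$
\tilde V=\{\tilde p_{-3}>0>\tilde p_{-1}\}=\{p_{n-3}<0,\ p_{-1}<0\},
$$
the map $\tilde T$ is the half-turn $H$ about the apex.
The $n$ cones $\rho^j(\tilde V)$ are disjoint.
As $H$ changes the signs of $\tilde p_{-1}$ and $\tilde p_{-3}$, we have
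$\tilde p_n\circ\rho H=-\tilde p_{-1}$ and
$\tilde p_{n-2}\circ\rho H=-\tilde p_{-3}$, that is,
$$
p_0\circ\rho H=p_{-1}=p_0\circ R,\qquad
p_{n-2}\circ\rho H=p_{n-3}=p_{n-2}\circ R.
$$
Since $p_0,p_{n-2}$ are affine coordinates of the plane, $\rho H=R$.
So $\tilde T=\rho^{-1}R$ on $\tilde V$.

Let $z\in K_\ell$, $\ell\in\{1,2\}$, and put $\tau(\ell)=n-2-\ell$.
The point $R^t(z)$ sees the sides $t,\ldots,t+\ell-1$ of $P$.
It lies in $\tilde V$ for $0\le t<\tau(\ell)$, and outside $\mathcal D$ for
$0<t<\tau(\ell)$.
Thus $\tilde T^t(z)=\rho^{-t}R^t(z)$ for $0\le t\le\tau(\ell)$.
Since $R^{n-2-\ell}=F_{n-2}^{-1}F_\ell=\rho^{-2}F_\ell$, we get
$\tilde T^{\tau(\ell)}(z)=\rho^\ell F(z)$.
For words $w$ over $\{1,2\}$, we therefore have
\begin{equation}\label{eqTtilde}
\tilde T^{\tau(w)}(z)=\rho^{\|w\|}F^{|w|}(z)\quad\mbox{for }z\in[w],\qquad
\mbox{where }\tau(w)=(n-2)|w|-\|w\|.
\end{equation}

\begin{theorem}\label{thodd}
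Let $N=n=4k+1$.
For every $m\ge0$, the polygons $\kappa^mE_1$ and $\kappa^mE_2$ are tiles of
$\tilde T$.
The minimal periods under $\tilde T$ are
$$
\begin{array}{cl}
\displaystyle n\,\frac{3(n^2-3n-2)(n+1)^m-(n-1)(n-6)(-1)^m}{2(n+2)} &
\mbox{on }\kappa^mE_1,\\[4mm]
\displaystyle n\,\frac{(n^2-3n-2)(n+1)^m+(n-6)(-1)^m}{n+2} &
\mbox{at the centre of }\kappa^mE_2,\\[4mm]
\displaystyle 2n\,\frac{(n^2-3n-2)(n+1)^m+(n-6)(-1)^m}{n+2} &
\mbox{at the other points of }\kappa^mE_2.
\end{array}
$$
\end{theorem}

\begin{proof}
The points of $\kappa^mE_\ell$ have a common periodic itinerary
$(\ell_s)_{s\in\mathbb Z}$ under $F$.
By the discussion above, they are periodic under $\tilde T$ and use a common
sequence of vertices of $\tilde P$.

Conversely, let $z_0$ be any point which uses this sequence of vertices, and
define $z_s$ for $s\in\mathbb Z$ by $z_{s+1}=F_{\ell_s}(z_s)$.
The orbit of $z_0$ visits the same cones and undergoes the same half-turns as
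that of the centre.
Hence $R^t(z_s)\in\tilde V$ for all $s$ and $0\le t<\tau(\ell_s)$.
The values $t=0$ and $t=n-3-\ell_s$ give $p_{-1}(z_s)<0$ and
$p_{\ell_s}(z_s)<0$.
By (\ref{eqpF}), it follows that
$$
p_0(z_s)=-p_{\ell_{s-1}}(z_{s-1})>0,\qquad
p_{\ell_s-1}(z_s)=-p_{-1}(z_{s+1})>0.
$$
So $z_s\in K_{\ell_s}$ for all $s$, and $z_0\in\kappa^mE_\ell$.
This shows that $\kappa^mE_\ell$ is a tile of $\tilde T$.

Modulo $\rho$, the orbit of the centre meets $\mathcal D$ only at the times
described by (\ref{eqTtilde}).
By (\ref{eqgcd}), its minimal period is therefore $n\tau_m$, where
$\tau_m=\tau(\sigma^m(\ell))$.
The numbers $\tau_m$ satisfy the recurrence (\ref{eqrec}), with
$$
(\tau_0,\tau_1)=\big(n-3,\ n(3n-11)/2\big)\quad\mbox{for }\ell=1,\qquad
(\tau_0,\tau_1)=(n-4,\ n^2-4n+2)\quad\mbox{for }\ell=2.
$$
Solving it gives the stated periods of the centres.
All $\tau_m$ are even for $\ell=1$ and odd for $\ell=2$, so the periods of the
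other points follow as in Theorem~\ref{theven}.
\end{proof}

Theorems~\ref{theven} and~\ref{thodd} prove Conjecture~\ref{cj}.
For the pentagon, the centres have the periods $10,50,310,\ldots$ and
$5,35,205,\ldots$
For $N=13$, they have the periods $130,2366,32578,\ldots$ and
$117,1547,21749,\ldots$

\section{The cases $N=8k$, $N=8k+4$ and $N=8k+6$}\label{sectother}

The orbits in Theorem~\ref{theven} never see more than two sides of $P$, and the
same will be true of the aperiodic orbits in Section~\ref{sectaper}.
For the other even $N$, there are few orbits of this kind.

\begin{theorem}\label{thother}
Let $N\ge12$ be even, $N\not\equiv2\pmod8$.
Then every regular point whose orbit never sees three sides of $P$ at once is
periodic, and these points form finitely many tiles.
\end{theorem}

\begin{proof}
We first show that $\ell$ and $\ell+1$ cannot both be admissible.
If $n$ is even, then all $e_t$ are even and there is nothing to prove.
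If $n\equiv3\pmod4$, then $g=(n-1)/2$ is odd and $e_g\equiv1\pmod{2n}$.
So every admissible value has a time $t\le g$.
The times $t,t'$ of $\ell,\ell+1$ would satisfy $t'\equiv t+g\pmod{2n}$, which
is impossible for $1\le t,t'\le g$.

Consider now an orbit of $F$ which stays in $\mathcal D$.
Suppose that its forward itinerary is eventually constant.
Since $F_1,F_2$ have finite order and $F$ is injective, the orbit is then
periodic and lies in $E_1$ or $E_2$.

Otherwise, the orbit meets $[1\,2^{t-1}\,1]$ for some $t\ge2$.
By Proposition~\ref{propreturn}, it contains $U(z)$ and $UF(z)$ for some
$z\in K_\ell$, where $\ell$ is admissible with time $t$.
We have $\ell\le n-3$ because $e_1=n-2$ and $t\ge2$.
By (\ref{eqDelta}),
$F(z)\in J(K_\ell)\subset\Delta_{\ell+1}\subset\Delta_{n-2}$, hence
$UF(z)\in K_1$ by (\ref{eqin}).
The itinerary of $UF(z)$ thus begins with $1\,2^{t'-1}\,1$ for some $t'\ge1$.
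So $F(z)\in K_{\ell'}$ with an admissible $\ell'\le\ell+1$.
If $\ell'\le\ell-2$, then (\ref{eqDelta}) would give $JF(z)\in\Delta_{\ell-1}$,
contradicting $JF(z)\in K_\ell$.
Hence $|\ell'-\ell|\le1$, and so $\ell'=\ell$.
Repeating the argument, we obtain $z\in E_\ell$.
The orbit is therefore periodic, with itinerary $(1\,2^{t-1}\,1)^\infty$, and
there are only finitely many choices for $t$.
\end{proof}

\section{Aperiodic points}\label{sectaper}

From now on, let $n=4k+1\ge9$; for $n=5$ see \cite{T}.
Since $F$ is injective, Lemma~\ref{lemsub} shows that, for each $m$, the open
polygons
$$
F^tU^m(K_\ell),\qquad \ell\in\{1,2\},\quad 0\le t<|\sigma^m(\ell)|,
$$
are disjoint, and that each of them lies in $K_1$ or $K_2$.
Let $\mathcal D_m$ be their union.
Following \cite{ABPS}, we define
$$
S:\ \mathcal D_1\to\mathcal D,\qquad
S(F^tU(z))=z\quad(z\in K_\ell,\ 0\le t<|\sigma(\ell)|).
$$
The path $(F^tU^m(z))_{0\le t<|\sigma^m(\ell)|}$ is the concatenation of the
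paths of level $m-1$ which start at the points $U^{m-1}F^sU(z)$,
$0\le s<|\sigma(\ell)|$.
By induction, $\mathcal D_m$ is therefore the domain of $S^m$, and $S^m$ maps
every point of this path to $z$.
Let $\Lambda=\bigcap_{m\ge0}\mathcal D_m$ be the set of points where all
iterates of $S$ are defined, and put
$$
d=\frac{\log(n+1)}{\log(1/\kappa)}\,.
$$

We use the following case of a theorem of Mauldin and Williams \cite{MW}.
Suppose that finitely many compact polygons with disjoint interiors are given,
together with similarities of ratio $\kappa<1$, of which $A_{ij}$ map the $j$-th
polygon into the $i$-th one.
Suppose that the images have disjoint interiors, and that the matrix $(A_{ij})$
is irreducible with spectral radius $\lambda$.
Then the limit set has positive and finite Hausdorff measure in dimension
$\log\lambda/\log(1/\kappa)$.

\begin{theorem}\label{thaper}
The set $\Lambda$ is invariant under $F$ and $F^{-1}$, and every $F$-orbit in
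$\Lambda$ is dense in $\Lambda$.
Its Hausdorff measure satisfies $0<\mathcal H^d(\Lambda)<\infty$, and it
contains the point
$$
z_*=\frac{\zeta-\kappa\zeta^{-4}}{1-\kappa}-1.
$$
For both $T$ and $\tilde T$, every point of $\Lambda$ is regular and aperiodic,
and its orbit closure has Hausdorff dimension $d$.
\end{theorem}

\begin{proof}
Let $z\in\Lambda$ and $S^m(z)\in K_{\ell_m}$.
There are $s_m\ge0$ and $s_m'\ge1$ with $s_m+s_m'=|\sigma^m(\ell_m)|$ such that
\begin{equation}\label{eqsm}
F^{-s_m}(z)=U^mS^m(z),\qquad F^{s_m'}(z)=U^mFS^m(z).
\end{equation}
These points are nonzero and tend to $0$.
Hence $s_m\to\infty$ and $s_m'\to\infty$.
So the orbit of $z$ is defined in both directions and is infinite.
Each of its points lies in $\mathcal D_m$ for all large $m$, thus in $\Lambda$.
The orbit meets $U^{m+1}(\mathcal D)$, and both letters occur in $\sigma(1)$ and
in $\sigma(2)$.
Therefore it passes through every polygon of $\mathcal D_m$.
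These polygons have diameter $O(\kappa^m)$, so the orbit is dense in $\Lambda$.

The inverse branches $F^tU|_{K_\ell}$ of $S$ extend to similarities of ratio
$\kappa$ on the closures of $K_1$ and $K_2$.
They satisfy the hypotheses above, and $(A_{ij})$ is the incidence matrix of
$\sigma$.
Their limit set $\Lambda^*$ is compact, contains $\Lambda$, and has
$0<\mathcal H^d(\Lambda^*)<\infty$.

One of these branches is $W_2:K_2\to K_2$.
We claim that it maps the closure of $K_2$ into $K_2$.
By (\ref{eqmid}), we need that $p_{n-3}$, $p_{2n-4}$, $p_{2n-5}$ and $p_{n-6}$
are negative on this closure.
For $z$ in the closure, the arc of unit vectors $u$ with
$\langle z+1,u\rangle\ge\cos h$ contains $u_0$, and its interior contains
neither $u_{-1}$ nor $u_2$.
So $p_j(z)<0$ for $3\le j\le2n-2$, and the claim follows from $n\ge9$.

Every point of $\Lambda^*$ is coded by an infinite sequence of branches.
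If this sequence contains the branch $W_2|_{K_2}$ infinitely often, then the
claim shows that all its tails code points of the open set $\mathcal D$.
The point then belongs to $\Lambda$.
Hence $\Lambda^*\setminus\Lambda$ is covered by countably many similar copies of
the limit set of the system without this branch.
The matrix of that system is still positive, and its spectral radius is less
than $n+1$ by the Perron--Frobenius theorem.
Thus $\mathcal H^d(\Lambda^*\setminus\Lambda)=0$.

In particular, the fixed point $z_*$ of $W_2$ lies in $\Lambda$.
By (\ref{eqW}), the number $w=z_*+1$ satisfies
$w=(1+\kappa)\zeta-\kappa\zeta^{-3}\bar w$.
Substituting the complex conjugate of this equation, we get
$(1-\kappa^2)w=(1+\kappa)(\zeta-\kappa\zeta^{-4})$, which is the stated value.

By (\ref{eqTF}) and (\ref{eqTtilde}), the points of $\Lambda$ are regular and
aperiodic for $T$ and $\tilde T$.
In both cases, the orbit closure lies in finitely many isometric copies of
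$\Lambda^*$, and finitely many rotated copies of it cover $\Lambda$.
So it has dimension $d$.
\end{proof}

The translation $z\mapsto z+1$ maps the vertices of $P$ to the $2n$-th roots of
unity.
The centre $c_{n-2}$ of $\tilde P$ and the vertex fixed by $H=\rho^{-1}R$ lie in
$\mathbb Q(\zeta)$.
Hence $\tilde P$ is brought into standard position by an affine map over
$\mathbb Q(\zeta)$ as well.
This completes the proof of Theorem~\ref{thmain}.

\medskip
\noindent{\em Remark.}
We have $d\approx0.838$ for $n=9$, and $d\to1/2$ as $n\to\infty$, since
$\kappa\sim\pi^2/(2n^2)$.

\section{The cases $N=9$ and $N=18$}\label{sectnine}

For odd $n$, the number $\xi=-\zeta$ is a primitive $n$-th root of unity, and
$$
\kappa=\frac{2-\zeta-\zeta^{-1}}{\zeta+\zeta^{-1}}=-\frac{(1+\xi)^2}{1+\xi^2}
$$
is a unit, because $1+\xi$ and $1+\xi^2$ are cyclotomic units.
Let $z\in\mathcal D_1$, $w=z+1$ and $v=S(z)+1$.
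By (\ref{eqW}) and the definition of $U$, there are $a,b\in\mathbb Z$ such that
\begin{equation}\label{eqS}
\kappa\bar v=\zeta^a\big((1+\kappa)\zeta^b-w\big).
\end{equation}
Hence $S$ preserves $\frac1Q\mathbb Z[\zeta]$ for every integer $Q\ge1$.

Now let $n=9$.
Up to complex conjugation, the nontrivial automorphisms $x\mapsto x'$ of
$\mathbb Q(\zeta)$ are given by $\zeta'=\zeta^j$, $j\in\{5,7\}$.
For both of them, $1+\kappa'=1/\cos(j\pi/9)$ is negative, so
$|\kappa'|=1+|1+\kappa'|>1$.
Thus $1/\kappa\approx15.58$ is a cubic Pisot unit, and the conjugation argument
of \cite{ABPS} applies.
From (\ref{eqS}) we obtain
\begin{equation}\label{eqcontract}
|v'|-1\le\frac{|w'|-1}{|\kappa'|}\,.
\end{equation}

\begin{theorem}\label{thnine}
Let $n=9$.
A point $z\in\Lambda$ lies in $\mathbb Q(\zeta)$ if and only if
$(S^m(z))_{m\ge0}$ is eventually periodic.
For every $Q\ge1$, the set $\Lambda\cap\frac1Q\mathbb Z[\zeta]$ consists of
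finitely many $F$-orbits, and it is empty for $Q=1$.
\end{theorem}

\begin{proof}
A periodic point of $S$ is fixed by a product of an even number of inverse
branches, hence by a contraction $z\mapsto\alpha z+\beta$ with
$\alpha,\beta\in\mathbb Z[\zeta]$.
So it lies in $\mathbb Q(\zeta)$, and so do its preimages under the iterates
of $S$.

Conversely, let $z\in\Lambda\cap\frac1Q\mathbb Z[\zeta]$.
The numbers $S^m(z)\in\frac1Q\mathbb Z[\zeta]$ are bounded, and by
(\ref{eqcontract}) so are their conjugates.
Hence they take finitely many values and eventually enter a cycle.
On this cycle, the maximum $\mu$ of $|w'|-1$ satisfies $\mu\le\mu/|\kappa'|$,
thus $\mu\le0$.
The cycle is therefore contained in the finite set
$$
Z_Q=\big\{y\in\mathcal D\cap\tfrac1Q\mathbb Z[\zeta]:\ |y'+1|\le1
\mbox{ for both automorphisms}\big\}.
$$
By (\ref{eqsm}), two points of $\Lambda$ with the same image under $S^m$ lie on
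the same $F$-orbit.
Given finitely many points of $\Lambda\cap\frac1Q\mathbb Z[\zeta]$ on different
orbits, their images under $S^m$ are thus distinct, and they lie in $Z_Q$ for
large $m$.
So there are at most $\#Z_Q$ orbits.

Finally, suppose that $y\in Z_1$, and put $w=y+1$.
The arc of unit vectors $u$ with $\langle w,u\rangle\ge\cos h$ lies between
$u_{-1}$ and $u_2$, hence $|w|^2\le\cos^2h/\cos^23h<4/3$.
So $|w|^2$ is a totally positive integer of the real cubic subfield, with trace
less than $4$ and norm at least $1$.
By the inequality of arithmetic and geometric means, all its conjugates are
equal to $1$.
By Kronecker's theorem, $w$ is a root of unity.
Then $y$ is a vertex of $P$, which contradicts $y\in\mathcal D$.
\end{proof}

\noindent{\em Remark.}
For $n=4k+1\ge13$, the unit $1/\kappa$ is not a Pisot number.
Indeed, there is a $j$ coprime to $2n$ with $1<j<n/3$: take $j=3$ if $3\nmid n$,
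and one of $n/3-2$, $n/3-4$ otherwise.
The conjugate $1/\cos(j\pi/n)-1$ of $\kappa$ then lies in $(0,1)$.
So the scaling constants of self inducing structures in regular outer billiards
need not be inverses of Pisot numbers.

\section{Weak mixing}

The eigenvalue $-1$ of the incidence matrix has a consequence for the dynamics
on $\Lambda$.
Let $X_\sigma$ be the set of two-sided sequences all of whose finite factors
occur in some word $\sigma^m(\ell)$.
We use two standard facts on the shift of a primitive aperiodic substitution.
It is uniquely ergodic, and by a theorem of Host each of its eigenvalues has a
continuous eigenfunction; see \cite{Ho,Qu}.

\begin{theorem}
For $n=4k+1\ge9$, the map $F$ is weakly mixing on $\Lambda$ with respect to the
normalized measure $\mathcal H^d$.
\end{theorem}

\begin{proof}
The measure is invariant because $F$ is a piecewise isometric bijection of
$\Lambda$.
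By (\ref{eqsm}), the itinerary of every $z\in\Lambda$ lies in $X_\sigma$.
If $y\in\Lambda$ has the same itinerary, then $F^{-s_m}(y)$ and $F^{-s_m}(z)$
both lie in $[\sigma^m(\ell_m)]=U^m(K_{\ell_m})$.
So $|y-z|=O(\kappa^m)$ for all $m$, that is, $y=z$.
The itinerary map is thus a Borel injection.
In particular, $\sigma$ is aperiodic, and by unique ergodicity the itinerary map
is a measure theoretic isomorphism with the shift on $X_\sigma$.

Let $\eta$ be an eigenvalue, with a continuous eigenfunction of modulus one, and
let $L_m=|\sigma^m(2)|$.
The word $\sigma^m(2)\sigma^m(2)$ occurs in $X_\sigma$.
Hence some sequence in $X_\sigma$ agrees with its shift by $L_m$ at all
positions $t$ with $|t|<L_m/2$.
Uniform continuity gives $\eta^{L_m}\to1$.
By (\ref{eqL}), we have $(n+1)L_m-L_{m+1}=(-1)^m$, and therefore $\eta=1$.
\end{proof}

\end{document}
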